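\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Risk}{\operatorname{Risk}}
\newcommand{\Fup}{F^{\uparrow}}
\newcommand{\Hup}{H^{\uparrow}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\title{The Worst-Case $\ell_\infty$-Risk of the MLE in the BTL Model\\ on Every Comparison Graph}
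\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing $\ell_\infty$-bounds for the maximum likelihood estimator (MLE) in the Bradley--Terry--Luce (BTL) model give sufficient conditions for accuracy, mostly in terms of the algebraic connectivity of the comparison graph. We determine the worst-case $\ell_\infty$-risk of the $\ell_2$-regularized MLE up to constant factors. The result holds for every connected graph, every prescribed minimum number of comparisons on each edge, and every regularization parameter, including zero. The worst case is taken over scores of bounded range and over schedules that meet the prescribed minimum. The risk, capped at one, is a sum of three terms: the expected maximum of the Gaussian free field of the graph, a bias term given by the length of its electrical flows, and a regularization term. This yields a necessary and sufficient condition for uniform consistency, and shows that regularization never improves the rate. The lower bound uses the Marcus--Spielman--Srivastava theorem to concentrate the bias on a forest. We also exhibit a tournament on which the MLE is consistent, but becomes inconsistent when more games are played.
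\end{abstract}

\section{Introduction}\label{sec:intro}

Players, products and algorithms are often ranked from comparisons of two items at a time. The standard statistical model for such data is that of \citet{BT52} and \citet{Luce59}. Each of $n\ge2$ items has an unknown score $\theta^*_i$, comparisons are independent, and
\[
\Pp(i\text{ beats }j)=\psi(\theta_i^*-\theta_j^*),\qquad \psi(x)=1/(1+e^{-x}).
\]
We normalize $\one^\top\theta^*=0$. A ranking is reliable when all scores are estimated well simultaneously, so we study the $\ell_\infty$-error.

\head{General pairwise comparison graphs}
The compared pairs form a connected simple graph $\cG=([n],E)$. Give each edge an orientation $e=(i,j)$, and put $b_e=\be_i-\be_j$ and $\nabla_ex=x_i-x_j$. A \emph{schedule} is a vector $N=(N_e)_{e\in E}$ of positive integers. The pair $e=(i,j)$ is compared $N_e$ times, and $i$ wins $Y_e$ of these comparisons. For $\rho\ge0$, the regularized MLE is
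\begin{equation}\label{eq:mle}
\hat\theta_\rho=\arg\min_{\one^\top\theta=0}\ \sum_{e\in E}\big[N_e\log(1+e^{\nabla_e\theta})-Y_e\nabla_e\theta\big]+\frac\rho2\|\theta\|_2^2 .
\end{equation}
Our loss is $\Delta_\rho=\min\{1,\|\hat\theta_\rho-\theta^*\|_\infty\}$, with $\Delta_0=1$ when the minimizer does not exist. We write $\kappa=\max_{i,j}|\theta^*_i-\theta^*_j|$ and $\kappa_E=\max_e|\nabla_e\theta^*|$.

\citet{LSR22} bound the error of \eqref{eq:mle} when $N_e\equiv L$. For unequal counts, they suggest reading $L$ as the smallest count and regarding this as a worst case. We make that worst case the object of study. For positive integers $\bL=(L_e)_{e\in E}$ and $K>0$, let
\[
\Risk_\rho(\bL,K)=\sup_{N\ge\bL}\ \sup_{\theta^*:\,\kappa\le K}\ \E\,\Delta_\rho .
\]
This is the best guarantee available to someone who knows that each pair $e$ is compared at least $L_e$ times and that the scores have range at most $K$.

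\head{Core questions of interest}
\begin{center}
\fbox{\parbox{0.92\textwidth}{\itshape What is the order of $\Risk_\rho(\bL,K)$ on an arbitrary connected graph? In particular, exactly which graphs and sample sizes make the MLE uniformly consistent, and can regularization help?}}
\end{center}

\head{Relevant and related literature}
Entrywise bounds are known for complete graphs \citep{SY99}, dense graphs \citep{YYX12} and Erd\H os--R\'enyi graphs \citep{CFMW19,CGZ22}. For general graphs, the bound of \citet{LSR22} involves the algebraic connectivity $\lambda_2$ and the extreme degrees. \citet{HOS19} identified the role of effective resistances. \citet{Chen23} obtained entrywise resistance bounds for the MLE under a compatibility condition on electrical currents, and \citet{YCOM24} developed this approach for semi-random graphs.

The strongest general results we know are two recent ones. \citet{YM26} prove a bound of order $\log^{3/2}n/\sqrt{\lambda_2}$, which is monotone under the addition of comparisons. \citet{HLX26} prove a resistance bound with a remainder of order $\log^2n/\lambda_2$, and show that it is tight up to logarithms for certain graph sequences. Both require $\lambda_2\gtrsim\log n$ at least. None of these works gives a lower bound that matches on every graph.

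\head{Contributions}
Our main result, with constants depending only on $K$, is
\begin{equation}\label{eq:main}
\Risk_\rho(\bL,K)\ \asymp\ \min\big\{1,\ \gamma(\bL)+\Fup(\bL)+\rho\,\Hup(\bL)\big\}.
\end{equation}
The three quantities are defined in \eqref{eq:defs} and \eqref{eq:hulls}, and depend only on the graph with conductances $\bL$. No condition is placed on $\cG$, $\bL$ or $\rho$, and no logarithmic factor is lost.
\begin{itemize}
\item \textbf{Upper bounds.} Theorem~\ref{thm:upper} bounds the error for each schedule and each score vector, in terms of the Fisher information. It needs no spectral gap.
\item \textbf{Lower bounds.} Theorem~\ref{thm:lower} shows that each term in \eqref{eq:main} is necessary on every graph. This is the main contribution, and it gives an exact criterion for consistency.
\item \textbf{Implications for tournament design.} Additional games between pairs that already meet can make a consistent MLE inconsistent (Proposition~\ref{prop:more}).
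\end{itemize}
The lower bound chooses the schedule $N\ge\bL$ as well as the scores. If every pair is compared exactly $L$ times, the upper bound still holds but can be too large. In that setting we prove a matching lower bound for grids, and leave the general case open.

\head{Organization of the paper}
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds. Section~\ref{sec:design} treats tournament design, and Section~\ref{sec:examples} treats grids with equal counts. All proofs are in the Appendix.

\head{Notation}
Inequalities between vectors are entrywise, and $\osc x=\max_{k,l}(x_k-x_l)$. If $x\perp\one$, then $\|x\|_\infty\le\osc x\le2\|x\|_\infty$. The constants $c,C>0$, and those hidden in $\lesssim$ and $\asymp$, are absolute unless stated otherwise. The extreme degrees of $\cG$ are $n_{\min}$ and $n_{\max}$.

For conductances $w\in(0,\infty)^E$, let $\cL_w=\sum_ew_eb_eb_e^\top$, and let $\lambda_2(w)$ be its smallest positive eigenvalue. A unit current from $k$ to $l$ has potential $h^{kl}=\cL_w^\dagger(\be_k-\be_l)$ and carries $w_e\nabla_eh^{kl}$ through $e$. The effective resistance is $R_{kl}(w)=h^{kl}_k-h^{kl}_l$. We write $R_e$ when $k,l$ are the ends of $e$, and $R_{\max}=\max_{k,l}R_{kl}$. We write $\cG$ in place of $w$ for unit conductances.

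\section{Upper bounds}\label{sec:upper}

Let $\mathsf g\sim\mathcal N(0,\cL_w^\dagger)$ be the Gaussian free field of the network, and define
\begin{equation}\label{eq:defs}
\gamma(w)=\E\osc\mathsf g,\qquad
F(w)=\max_{k,l}\sum_{e\in E}|w_e\nabla_eh^{kl}|\,R_e(w),\qquad
H(w)=\max_{k,l}\|h^{kl}\|_1 .
\end{equation}
For $\Phi\in\{F,H\}$ we use a local version and a monotone version:
\begin{equation}\label{eq:hulls}
\Phi_*(w)=\sup_{w/2\le u\le2w}\Phi(u),\qquad \Phi^\uparrow(w)=\sup_{u\ge w}\Phi(u).
\end{equation}
We have $\gamma(tw)=\gamma(w)/\sqrt t$ and $\Phi(tw)=\Phi(w)/t$, so $\Phi_*\le2\Phi^\uparrow$. Both $\gamma$ and $\Phi^\uparrow$ are nonincreasing in $w$.

\begin{theorem}\label{thm:upper}
Let $\cG$ be connected, and let $N$, $\theta^*$ and $\rho\ge0$ be arbitrary. Let $w_e=N_e\psi'(\nabla_e\theta^*)$, so that $\cL_w$ is the Fisher information, and put
\[
\cE=\gamma(w)+F_*(w)+\rho(1+\kappa)H_*(w).
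\]
Then $\E\Delta_\rho\le C\cE$. Moreover, if $t\ge1$ and $\cE+\sqrt{tR_{\max}(w)}\le c$, then with probability at least $1-e^{-t}$ the estimator exists and
\[
\|\hat\theta_\rho-\theta^*\|_\infty\le C\big(\cE+\sqrt{tR_{\max}(w)}\big).
\]
\end{theorem}

The proof makes the link function affine outside a small window around the truth. A surrogate likelihood is also used by \citet{HLX26}. We bound the total effect of flipping single outcomes, which shows that the estimator fluctuates around its mean on the scale of the free field. We then take expectations in the score equation. This gives a \emph{deterministic} network equation for the bias, whose source on the edge $e$ has size $w_eR_e$.

\head{Interpretation of key terms}
\begin{itemize}
\item The term $\gamma(w)$ is the expected error of a Gaussian estimator that attains the Cram\'er--Rao bound.
\item The \emph{flow length} $F(w)$ is the mean length of a path of the unit current, when the edge $e$ has length $R_e$. It measures how the curvature of $\psi$ accumulates along the current, and it bounds the first-order bias of \citet{CS68}. A sum of this form, with additional logarithmic and dynamic-range factors, is the quantity $Q_{k,\ell}$ of \citet{Chen23}.
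\item The term $\rho H$ accounts for the shrinkage caused by the penalty.
\item Apart from the penalty term, the scores enter only through $w$. Hence a few edges with large gaps do not force a factor $e^{\kappa_E}$.
\end{itemize}

The next result makes these quantities easy to estimate. Let $\lambda(s)$ be the minimum of $x^\top\cL_wx/\|x\|_2^2$ over nonzero $x$ with at most $\min\{s,n/2\}$ nonzero entries.

\begin{proposition}\label{prop:graph}
Let $r=\max_eR_e(w)$ and $\lambda_2=\lambda_2(w)$. Then
\[
\gamma(w)\lesssim\sqrt{R_{\max}\log n},\qquad
\frac1{\lambda_2}\le H(w)\le\Hup(w)\lesssim\frac{\log n}{\lambda_2},
\]
\[
\Fup(w)\le2\sum_{j=1}^{\lceil\log_2n\rceil}\Big(r+\sqrt{2r/\lambda(2^j)}\Big)\lesssim\sqrt{\frac r{\lambda_2}}\,\log n\lesssim\frac{\log n}{\lambda_2}.
\]
For unit conductances, $F(\cG)\ge\operatorname{diam}(\cG)/n_{\max}$.
\end{proposition}

\subsection{Comparison to other work}

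Table~\ref{tab:compare} lists the general $\ell_\infty$-bounds for bounded $\kappa$ and equal counts. Its fourth row follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:graph}. Even this weakened form of our bound removes logarithmic factors from the two recent results. The larger gain is that the last row does not involve $\lambda_2$. On the barbell and on the three-dimensional grid, the spectral results need $L\gtrsim n\log n$ and $L\gtrsim n^{2/3}\log n$, respectively. The correct conditions are $L\gg1$ and $L\gg n^{1/3}$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lll}
\toprule
Reference&Upper bound&Condition\\
\midrule
\citet{LSR22}&$\frac{n_{\max}}{\lambda_2n_{\min}}\sqrt{\frac nL}+\frac1{\lambda_2}\sqrt{\frac{n_{\max}\log n}L}$&bound is small\\
\citet{YM26}&$\log^{3/2}n/\sqrt{L\lambda_2}$&$L\lambda_2\gtrsim\log n$\\
\citet{HLX26}&$\sqrt{R_{\max}\log n/L}+\log^2n/(L\lambda_2)$&$L\lambda_2\gg\log^2n$\\
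Theorem~\ref{thm:upper}, spectral form&$\sqrt{R_{\max}\log n/L}+\log n/(L\lambda_2)$&$L\lambda_2\gtrsim\log n$\\
Theorem~\ref{thm:upper}&$\gamma(\cG)/\sqrt L+\Fup(\cG)/L$&none\\
\bottomrule
\end{tabular}
\caption{Bounds for bounded $\kappa$ and $N_e\equiv L$, with $\lambda_2$ and $R_{\max}$ computed for unit conductances. The first row uses a tuned penalty and the others use $\rho=0$. The last row bounds $\E\Delta_0$, and the others hold with high probability.}\label{tab:compare}
\end{table}

\subsection{Special cases of graph topologies}

For $L_e\equiv L$ and $\rho=0$, the rate \eqref{eq:main} is $\min\{1,\gamma(\cG)/\sqrt L+\Fup(\cG)/L\}$. Table~\ref{tab:special} evaluates it. For the barbell, the total number of comparisons needed for consistency falls from the $\omega(n^5\log n)$ of \citet{LSR22} to $\omega(n^2)$. On grids, the sample size is dictated by the bias and not by the variance.

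\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Graph&$\gamma(\cG)$&$\Fup(\cG)$&$\Risk_0\to0$ if and only if\\
\midrule
Complete&$\sqrt{\log n/n}$&$O(\log n/n)$&always\\
Barbell, one bridge&$1$&$1$&$L\gg1$\\
Star&$\sqrt{\log n}$&$1$&$L\gg\log n$\\
Bounded-degree expander&$\sqrt{\log n}$&$\log n$&$L\gg\log n$\\
Path&$\sqrt n$&$n$&$L\gg n$\\
Square grid&$\log n$&$\sqrt n$&$L\gg\sqrt n$\\
Grid of fixed dimension $d\ge3$&$\sqrt{\log n}$&$n^{1/d}$&$L\gg n^{1/d}$\\
\bottomrule
\end{tabular}
\caption{Orders of magnitude as $n\to\infty$. The last column uses Theorem~\ref{thm:lower}.}\label{tab:special}
\end{table}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $K>0$ there is $c_K>0$ such that, for every connected $\cG$, every $\bL$ and every $\rho\ge0$,
\begin{multline*}
c_K\min\big\{1,\ \gamma(\bL)+\Fup(\bL)+\rho\Hup(\bL)\big\}\ \le\ \Risk_\rho(\bL,K)\\
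\le\ C\min\big\{1,\ e^{K/2}\gamma(\bL)+e^K\Fup(\bL)+(1+K)e^K\rho\Hup(\bL)\big\}.
\end{multline*}
For $\rho=0$, the same bounds hold when the condition $\kappa\le K$ is relaxed to $\kappa_E\le K$.
\end{theorem}

The difficult term is $\Fup$. To first order, the bias of $\hat\theta_k-\hat\theta_l$ is the signed sum
\[
\frac12\sum_ew_e\nabla_eh^{kl}\,R_e\tanh(\nabla_e\theta^*/2).
\]
Bounded scores cannot decrease along a long path indefinitely, so the signs cannot all be aligned with the current. On a dense graph, the sum also has many more terms than there are scores to choose.

We proceed in three steps. First, we add comparisons so that a fixed fraction of the flow length lies on a forest, while the potential is only rescaled. This step uses leverage-score sampling \citep{SS11} and the theorem of \citet{MSS15}, which \citet{HO14} used to obtain spectrally thin trees. Second, we place three score levels in cyclic order along the forest. Third, we adjust the counts so that the first-order formula approximates the actual bias.

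\begin{corollary}\label{cor:iff}
Along any sequence of connected graphs and minimum counts, the MLE is uniformly consistent in $\ell_\infty$ over $N\ge\bL$ and $\kappa\le K$ if and only if $\gamma(\bL)\to0$ and $\Fup(\bL)\to0$. Moreover, $\inf_{\rho\ge0}\Risk_\rho(\bL,K)\asymp\Risk_0(\bL,K)$, with constants depending only on $K$.
\end{corollary}

\begin{remark}
One may also allow comparisons between new pairs, chosen before any outcome is seen. Apply Theorem~\ref{thm:lower} to each supergraph, with $L_e=1$ on the new edges, and take the maximum. Up to constants, this gives the smallest bound on the risk of the MLE that is graph-monotone in the sense of \citet{YM26}.
\end{remark}

\section{Implications for tournament design}\label{sec:design}

Suppose that an organizer guarantees $L_e$ games for each pair, and has no control over further games. Corollary~\ref{cor:iff} says exactly when the MLE can be trusted. It is not enough to check that the MLE works when only the guaranteed games are played.

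Let $\nu\ge200$ be a multiple of $100$. Arrange $\nu/100$ cliques of size $\nu$ in a row, and join consecutive cliques by perfect matchings. Add one hub vertex, adjacent to one vertex of each clique. Call the resulting graph $\cG_\nu$.

\begin{proposition}\label{prop:more}
Fix $K>0$. On $\cG_\nu$ with one comparison per edge,
\[
\sup_{\kappa_E\le K}\E\Delta_0\le C_K\,\nu^{-1/4}\log\nu .
\]
On the other hand, for each $\nu$ there are a schedule $N\ge\one$ on the same edges and scores with $\kappa\le K$ for which $\E\Delta_0\ge c_K$.
\end{proposition}

With one game per edge, the hub keeps the current paths short. Additional games on the matchings draw the current through all the cliques, and a bias accumulates at each crossing. \citet{YM26} show that additional comparisons cannot spoil their guarantee when $\lambda_2\gtrsim\log n$. Proposition~\ref{prop:more} shows that some condition is needed for such a conclusion.

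\section{Examples}\label{sec:examples}

The flow length term does not arise only from unequal counts. On grids it is attained with equal counts and linear scores.

\begin{proposition}\label{prop:grid}
Fix $d\ge2$ and $K>0$. Let $\cG$ be the grid $[\ell]^d$, with $n=\ell^d$, and let $N_e\equiv L\ge C_{d,K}\log^2n$. With constants depending on $d$ and $K$,
\[
\sup_{\kappa_E\le K}\E\Delta_0\asymp\min\Big\{1,\ \frac{\gamma(\cG)}{\sqrt L}+\frac{n^{1/d}}L\Big\}.
\]
\end{proposition}

For instance, on the square grid with $L=\lceil n^{1/3}\rceil$, the Cram\'er--Rao scale $\gamma(\cG)/\sqrt L$ tends to zero polynomially, but the MLE is inconsistent.

\section{Discussion}

We have determined the worst-case $\ell_\infty$-risk of the regularized MLE under minimum-count constraints on every graph. Two questions remain. The first is the rate for a single fixed schedule on an arbitrary graph. Theorem~\ref{thm:upper} gives an upper bound, and Proposition~\ref{prop:more} shows that the answer can be much smaller than \eqref{eq:main}. The second is whether $\Fup$, which is defined by a variational problem, can be efficiently approximated within a constant factor. We have not tried to optimize the dependence on $K$.

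\appendix
\section{Appendix}

Appendix~\ref{app:prelim} collects standard tools. Appendices~\ref{app:upper} and~\ref{app:lower} prove the upper and lower bounds, and Appendix~\ref{app:examples} treats the examples.

\subsection{Background and required results}\label{app:prelim}

\paragraph{Networks.} Write $\|x\|_w^2=x^\top\cL_wx$. We use the following facts \citep{LP16}.
\begin{itemize}
\item We have $\|h^{kl}\|_w^2=\osc h^{kl}=R_{kl}\le2/\lambda_2(w)$.
\item The resistance $R_{kl}$ is a metric and is nonincreasing in $w$. It is the least energy of a unit flow from $k$ to $l$.
\item The sum of $w_eR_e$ over the edges inside a nonempty set $S$ is at most $|S|-1$.
\end{itemize}
Also, $R_{\max}\le\frac\pi2\gamma^2$, because $\E|\mathsf g_k-\mathsf g_l|=\sqrt{2R_{kl}/\pi}$. Taking inner products with $h^{kl}$ gives
\begin{equation}\label{eq:source}
\cL_ux=\sum_ef_eb_e+z,\quad|f_e|\le A\,u_eR_e(u)\quad\Longrightarrow\quad\osc x\le A\,F(u)+H(u)\|z\|_\infty .
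\end{equation}
Applying this to an eigenvector shows that $H(u)\ge1/\lambda_2(u)$.

\paragraph{Chaining.} Fix $w$. Call a centered random vector $V\in\R^n$ \emph{$(A_1,A_2)$-regular} if, for all $k\ne l$,
\[
\log\E e^{z(V_k-V_l)}\le A_1^2R_{kl}z^2\qquad\text{for }|z|\le1/(A_2R_{kl}).
\]
Then $|V_k-V_l|$ exceeds $2A_1\sqrt{tR_{kl}}+2A_2tR_{kl}$ with probability at most $2e^{-t}$.

Theorem~3.5 of \citet{Dirksen15} concerns processes whose increments exceed $\sqrt t\,d_2+t\,d_1$ with probability at most $2e^{-t}$, for two metrics $d_1,d_2$. It states that, for $t\ge1$ and with probability at least $1-e^{-t}$, the oscillation is at most a constant times $\gamma_2(d_2)+\gamma_1(d_1)+\sqrt t\operatorname{diam}(d_2)+t\operatorname{diam}(d_1)$. Here $\gamma_1,\gamma_2$ are Talagrand's functionals. Their definition gives $\gamma_1(R)\le\gamma_2(\sqrt R)^2$, and the majorizing measure theorem gives $\gamma_2(\sqrt R)\asymp\gamma(w)$ \citep{Tal14}. Therefore, with probability at least $1-e^{-t}$,
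\begin{equation}\label{eq:chain}
\osc V\lesssim A_1\big(\gamma+\sqrt{tR_{\max}}\big)+A_2\big(\gamma^2+tR_{\max}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:chain2}
\big(\E(\osc V)^2\big)^{1/2}\lesssim A_1\gamma+A_2\gamma^2 .
\end{equation}

\paragraph{Concentration.} The following inequality is a form of a result of \citet{BL98}.

\begin{lemma}\label{lem:conc}
Let $f$ be a function of independent Bernoulli variables with variances $\omega_j$. Let $D_jf$ be the change in $f$ when the $j$th variable is flipped. Suppose that $\sum_j\omega_j(D_jf)^2\le A$ and $|D_jf|\le B$ at every point. Then $\log\E e^{z(f-\E f)}\le eAz^2$ for $|z|\le1/B$.
\end{lemma}

\begin{proof}
By tensorization of entropy and Jensen's inequality,
\[
\operatorname{Ent}(e^{zf})\le\sum_j\E\operatorname{Cov}_j(zf,e^{zf})\le\sum_j\E\big[\omega_jz^2(D_jf)^2e^{|z|B}e^{zf}\big]\le eAz^2\,\E e^{zf}.
\]
Here $\operatorname{Cov}_j$ is the covariance in the $j$th variable alone. Herbst's argument completes the proof.
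\end{proof}

\subsection{Proofs in Section~\ref{sec:upper}}\label{app:upper}

\subsubsection*{The localized estimator}

Fix $0<\eta\le1/10$. The constants in Lemmas~\ref{lem:fluct} and~\ref{lem:mean} do not depend on $\eta$. Put
\[
p_e=\psi(\nabla_e\theta^*),\qquad v_e=p_e(1-p_e),\qquad s_e=1-2p_e=-\tanh(\nabla_e\theta^*/2).
\]
Let $\phi_e(x)=[\psi(\nabla_e\theta^*+x)-p_e]/v_e$ for $|x|\le\eta$. Extend $\phi_e$ to a $C^1$ function that is affine on each side of this interval. Since $|\psi''|\le\psi'$ and $|\psi'''|\le\psi'$,
\begin{equation}\label{eq:phi}
e^{-\eta}\le\phi_e'\le e^\eta,\qquad|\phi_e''|\le e^\eta\ \text{ a.e.},\qquad|\phi_e''(x)-s_e|\le2\eta\ \text{ for }|x|<\eta .
\end{equation}

The lower bound will need non-integer counts, which we obtain by randomization. In addition to its $N_e$ \emph{mandatory} comparisons, let the edge $e$ have an \emph{optional} comparison with outcome $y_e'\sim\mathrm{Bern}(p_e)$. It is played when $\chi_e=1$, where $\chi_e\sim\mathrm{Bern}(q_e)$ and all variables are independent. Put $w_e=(N_e+q_e)v_e$. Throughout this subsection, $R$ and $\gamma$ refer to $w$, and we assume
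\begin{equation}\label{eq:standing}
R_{\max}\le\eta^3,\qquad\rho H_*(w)\le\eta,\qquad\text{and either }q\equiv0\text{ or }\min_ew_e\ge\eta^{-2}.
\end{equation}
When $q\equiv0$, the optional variables are omitted. Note that \eqref{eq:standing} implies $\rho\le\eta\lambda_2(w)$.

Let $\xi_e=Y_e-N_ep_e$, where $Y_e$ counts the mandatory wins, and define
\begin{align*}
\zeta_e(x)&=(\chi_e-q_e)\big(\psi(\nabla_e\theta^*+x)-p_e\big)-\chi_e(y_e'-p_e),\\
\Psi_e(x)&=w_e\phi_e(x)-\xi_e+\zeta_e(x).
\end{align*}
By \eqref{eq:phi} and \eqref{eq:standing},
\begin{equation}\label{eq:Psi}
|\Psi_e'-w_e|\le2\eta w_e,\qquad|\Psi_e''|\le2w_e\ \text{ a.e.}
\end{equation}
By strong convexity, there is a unique $\delta\perp\one$ with
\begin{equation}\label{eq:score}
\sum_e\Psi_e(\nabla_e\delta)\,b_e+\rho(\theta^*+\delta)=0 .
\end{equation}
For $|x|\le\eta$ we have $\Psi_e(x)=(N_e+\chi_e)\psi(\nabla_e\theta^*+x)-Y_e-\chi_ey_e'$. So in this range, \eqref{eq:score} is the stationarity equation of \eqref{eq:mle} for the schedule $N+\chi$. Consequently, if $\osc\delta\le\eta$, or if $\hat\theta_\rho$ exists and $\osc(\hat\theta_\rho-\theta^*)\le\eta$, then $\hat\theta_\rho=\theta^*+\delta$. It follows that
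\begin{equation}\label{eq:loss}
\tfrac12\min\{\eta,\osc\delta\}\le\Delta_\rho\le\eta^{-1}\osc\delta .
\end{equation}
Finally, put
\[
m=\E\delta,\qquad Z=\cL_w^\dagger\sum_e\xi_eb_e,\qquad X=\delta-Z .
\]

\begin{lemma}[Fluctuations]\label{lem:fluct}
Under \eqref{eq:standing}, the vector $Z$ is $(C,C)$-regular and $X-m$ is $(C\eta,C)$-regular. Hence $\delta-m$ is $(C,C)$-regular.
\end{lemma}

\begin{proof}
Index all the Bernoulli variables by $j$. Let $e(j)$ be the edge of the $j$th variable and $\omega_j$ its variance. On the edge $e$, the mandatory variances sum to at most $w_e$, and the optional ones to at most $\eta^2w_e$. Flipping a mandatory outcome changes $Z_k-Z_l$ by $\pm\nabla_{e(j)}h^{kl}$. So Lemma~\ref{lem:conc} applies to $Z_k-Z_l$ with $A=B=R_{kl}$.

Now fix a realization. Let $d^j$ be the change in $\delta$ when the $j$th variable is flipped. The flip changes only the function $\Psi_{e(j)}$, and changes it by at most $1$ in supremum norm. Subtracting the two versions of \eqref{eq:score} gives
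\begin{equation}\label{eq:flip}
\sum_f\big[\Psi_f(\nabla_f\delta+\nabla_fd^j)-\Psi_f(\nabla_f\delta)\big]b_f+\rho d^j=\tau_jb_{e(j)},\qquad|\tau_j|\le1,
\end{equation}
where the $\Psi_f$ belong to the fixed realization. For a mandatory outcome, $\tau_j$ is the change in $\xi_{e(j)}$.

\emph{Step 1: a single flip.} By \eqref{eq:Psi} and the mean value theorem, \eqref{eq:flip} reads $(\cL_u+\rho I)d^j=\tau_jb_{e(j)}$ for some $u\ge w/2$. On $\one^\perp$, the operator $\cL_u+\rho I$ is the Laplacian of the network obtained by adding a conductance $\rho/n$ between every pair of vertices. The resistances of that network are at most $2R_{kl}$. Hence
\begin{equation}\label{eq:oneflip}
\|d^j\|_w^2\le4R_{\max},\qquad|d^j_k-d^j_l|\le2R_{kl}.
\end{equation}
The second bound uses the symmetry of the inverse Laplacian and the identity $\osc h^{kl}=R_{kl}$ in the enlarged network.

\emph{Step 2: a common linearization.} Let $\tilde w_f=\Psi_f'(\nabla_f\delta)$, which does not depend on $j$. Given $k,l$, let $\tilde h\perp\one$ solve $(\cL_{\tilde w}+\rho I)\tilde h=\be_k-\be_l$. As in Step~1, $\|\tilde h\|_w^2\le4R_{kl}$. Since $\cL_w(h^{kl}-\tilde h)=(\cL_{\tilde w}-\cL_w+\rho I)\tilde h$ and $\rho\le\eta\lambda_2(w)$,
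\begin{equation}\label{eq:hclose}
\|h^{kl}-\tilde h\|_w\le3\eta\|\tilde h\|_w\le6\eta\sqrt{R_{kl}} .
\end{equation}
Expand \eqref{eq:flip} to first order using \eqref{eq:Psi}, and take the inner product with $\tilde h$. This gives
\[
d^j_k-d^j_l=\tau_j\nabla_{e(j)}\tilde h+r_j,\qquad|r_j|\le\sum_fw_f|\nabla_f\tilde h|(\nabla_fd^j)^2 .
\]

\emph{Step 3: summing over flips.} Let $Q=\max_f\sum_j\omega_j(\nabla_fd^j)^2$. By Cauchy--Schwarz and \eqref{eq:oneflip},
\[
\sum_j\omega_jr_j^2\le4R_{\max}\sum_j\omega_j\sum_fw_f(\nabla_f\tilde h)^2(\nabla_fd^j)^2\le16R_{\max}\,Q\,R_{kl}.
\]
Also $\sum_j\omega_j(\nabla_{e(j)}\tilde h)^2\le8R_{kl}$. Taking $k,l$ to be the ends of an edge that attains $Q$, we get
\[
Q\le16R_{\max}+32R_{\max}^2Q,
\]
so $Q\le32R_{\max}$. Therefore $\sum_j\omega_jr_j^2\le512R_{\max}^2R_{kl}\le\eta^2R_{kl}$ for all $k,l$.

The change in $X_k-X_l$ is $\tau_j\nabla_{e(j)}(\tilde h-h^{kl})+r_j$ for a mandatory variable, and $\tau_j\nabla_{e(j)}\tilde h+r_j$ for an optional one. By \eqref{eq:hclose} and the bound on the optional variances, the $\omega$-weighted sum of the squares of these changes is at most $C\eta^2R_{kl}$. By \eqref{eq:oneflip}, each change is at most $3R_{kl}$ in absolute value. Now apply Lemma~\ref{lem:conc}.
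\end{proof}

\begin{lemma}[Bias]\label{lem:mean}
Under \eqref{eq:standing}, there are numbers $\beta_e$ with $|\beta_e|\le CR_e$ such that
\begin{equation}\label{eq:mean}
\sum_ew_e\big[\phi_e(\nabla_em)+\beta_e\big]b_e+\rho(\theta^*+m)=0 .
\end{equation}
Moreover, $\osc m\lesssim F_*(w)+\rho\kappa H_*(w)$. If $\osc m\le\eta/2$, then $|\beta_e-s_eR_e/2|\le C\eta R_e$ for all $e$.
\end{lemma}

\begin{proof}
Let $U=\nabla_e(\delta-m)$. Taking expectations in \eqref{eq:score} gives \eqref{eq:mean} with
\[
\beta_e=\E\Big[U^2\int_0^1(1-t)\,\phi_e''(\nabla_em+tU)\,dt\Big]+\frac{\E\zeta_e(\nabla_e\delta)}{w_e}.
\]
The last term vanishes if $q\equiv0$. Otherwise, $\E\zeta_e(\nabla_e\delta)=\E[(\chi_e-q_e)\psi(\nabla_e\theta^*+\nabla_e\delta)]$. By \eqref{eq:oneflip}, flipping $\chi_e$ changes $\nabla_e\delta$ by at most $2R_e$. So the last term is at most $\eta^2R_e$ in absolute value.

Since $(1-\eta^2)w_f\le N_fv_f\le w_f$ for all $f$, the variance of $\nabla_eZ$ lies in $[(1-\eta^2)R_e,R_e]$. Lemma~\ref{lem:fluct} then gives
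\[
\E U^2=(1+O(\eta))R_e,\qquad\E U^4\lesssim R_e^2 .
\]
In particular, $|\beta_e|\le CR_e$. Suppose that $\osc m\le\eta/2$. On the event $|U|<\eta/2$, the integral is $s_e/2+O(\eta)$ by \eqref{eq:phi}. The complementary event contributes an error of at most $C\,\E U^4/\eta^2\lesssim\eta R_e$. This proves the last claim.

To bound $\osc m$, write $w_e\phi_e(\nabla_em)=u_e\nabla_em$ with $w/2\le u\le2w$. Then \eqref{eq:mean} and \eqref{eq:source} give
\[
\osc m\le CF_*(w)+\rho H_*(w)(\kappa+\osc m).
\]
Since $\rho H_*(w)\le1/10$, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta=1/10$ and $q\equiv0$. We may assume $\cE\le c$, since $\Delta_\rho\le1$. Then \eqref{eq:standing} holds. Lemma~\ref{lem:mean} gives $\osc m\lesssim\cE$. Lemma~\ref{lem:fluct} and \eqref{eq:chain2} give $\E\osc(\delta-m)\lesssim\gamma$. Now \eqref{eq:loss} yields $\E\Delta_\rho\lesssim\cE$.

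By \eqref{eq:chain}, with probability at least $1-e^{-t}$ we have $\osc\delta\le C(\cE+\sqrt{tR_{\max}})$. This is at most $\eta$ if $c$ is small, and then $\hat\theta_\rho=\theta^*+\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
The bound on $\gamma$ is the usual bound on a Gaussian maximum. Let $u\ge w$, and let $h=h^{kl}$ be computed in the network $u$. The matrix $e^{-t\cL_u}$ is doubly stochastic, so
\[
\|h\|_1\le\int_0^\infty\|e^{-t\cL_u}(\be_k-\be_l)\|_1\,dt\le\int_0^\infty\min\{2,\sqrt{2n}\,e^{-\lambda_2t}\}\,dt\lesssim\frac{\log n}{\lambda_2}.
\]
A bound of this form is also proved by \citet{HLX26}, with a truncation argument similar to the one that follows.

Subtract a median from $h$. Then $|\nabla_eh|=|\nabla_eh_+|+|\nabla_eh_-|$, and each of $h_\pm$ has at most $n/2$ nonzero entries. By symmetry it suffices to treat $h_+$. Let $t_j$ be the $2^j$th largest entry of $h_+$, with $t_j=0$ if $2^j>n$. For $1\le j\le\lceil\log_2n\rceil$, put
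\[
g_j=t_{j-1}-t_j,\qquad f_j=\min\{(h_+-t_j)_+,g_j\},\qquad S_j=\{h_+>t_j\}.
\]
Then $h_+=\sum_jf_j$, and $f_j$ is supported on $S_j$, where $|S_j|\le\min\{2^j,n/2\}$. If $g_j>0$, then $f_j=g_j$ on at least $2^{j-1}$ vertices. Since $f_j$ is a nondecreasing $1$-Lipschitz function of $h$,
\[
\lambda(2^j)\,2^{j-1}g_j^2\le\|f_j\|_w^2\le\|f_j\|_u^2\le f_j^\top\cL_uh\le g_j .
\]
Hence $2^jg_j\le2/\lambda(2^j)$.

Consider $\sum_eu_e|\nabla_ef_j|R_e(u)$. By Cauchy--Schwarz, the edges inside $S_j$ contribute at most $(r|S_j|)^{1/2}\|f_j\|_u\le\sqrt{2r/\lambda(2^j)}$. The edges leaving $S_j$ all carry outward current, of total at most $1$, so they contribute at most $r$. Summing over $j$ gives the first bound on $\Fup$. The other two follow from $\lambda(s)\ge\lambda_2/2$ and $r\le2/\lambda_2$.

Finally, for unit conductances we have $R_e\ge1/n_{\max}$, and every unit flow from $k$ to $l$ has $\ell_1$-norm at least $\operatorname{dist}(k,l)$.
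\end{proof}

\subsection{Proofs in Section~\ref{sec:lower}}\label{app:lower}

We first prove three lemmas. The first treats the noise, and the other two construct a network and scores with a large first-order bias.

\begin{lemma}[Noise]\label{lem:noise}
If $\theta^*=0$, $N=\bL$ and $\gamma(\bL)+\rho\Hup(\bL)\le c$, then $\E\Delta_\rho\ge c\,\gamma(\bL)$.
\end{lemma}

\begin{proof}
Here $w=\bL/4$ and $q\equiv0$. Write $\gamma=\gamma(w)=2\gamma(\bL)$. We have $Z=\sum_j\epsilon_jz_j$, where the $\epsilon_j$ are independent signs and $z_j=\frac12\cL_w^\dagger b_{e(j)}$. Replacing the signs by standard Gaussians $G_j$ gives the free field. Fix $A\ge1$, and split this Gaussian sum according to whether $|G_j|\le A$.

By the contraction principle, the part with $|G_j|\le A$ has expected oscillation at most $A\,\E\osc Z$. The variables $G_j1\{|G_j|>A\}$ are symmetric and bounded in absolute value by $G_j^2/A$. So their logarithmic moment generating function at $z$ is at most $Cz^2/A^2$ for $|z|\le A/4$. The other part is therefore $(C/A,C/A)$-regular, and \eqref{eq:chain2} gives
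\[
\gamma\le A\,\E\osc Z+C(\gamma+\gamma^2)/A .
\]
For a large absolute constant $A$, this yields $\E\osc Z\ge\gamma/(2A)$.

Reversing all outcomes changes $\delta$ to $-\delta$, so $m=0$. Lemma~\ref{lem:fluct} and \eqref{eq:chain2} give $\E\osc X\lesssim\eta\gamma+\gamma^2$ and $\E(\osc\delta)^2\lesssim\gamma^2$. Choose $\eta$ small, and then $c$ small. Then \eqref{eq:standing} holds and $\E\osc\delta\ge\gamma/(4A)$. By \eqref{eq:loss},
\[
2\,\E\Delta_\rho\ge\E\osc\delta-\eta^{-1}\E(\osc\delta)^2\ge\gamma/(8A).\qedhere
\]
\end{proof}

The next lemma uses three published results.
\begin{enumerate}
\item[(i)] Let $x_1,\dots,x_p$ be independent, finitely supported random vectors with $\sum_i\E x_ix_i^\top\preceq I$ and $\E\|x_i\|^2\le1$. Then $\sum_ix_ix_i^\top\preceq4I$ with positive probability. This is Theorem~1.4 of \citet{MSS15} with $\varepsilon=1$, after adding deterministic vectors to make the expected sum equal to $I$.
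\item[(ii)] If every nonempty vertex set $S$ of a multigraph spans at most $a(|S|-1)$ edges, where $a$ is an integer, then the edges split into $a$ forests \citep{NW64}.
\item[(iii)] A vector $z\perp\one$ can be written as $\sum_eJ_eb_e$ with $|J_e|\le c_e$ if $|\sum_{i\in S}z_i|\le\sum_{e\in\partial S}c_e$ for every vertex set $S$ \citep{Gale57}.
\end{enumerate}

\begin{lemma}[Moving the flow length to a forest]\label{lem:forest}
For every $w\in(0,\infty)^E$, there are $u\ge w$, vertices $k,l$ and a forest $T\subseteq E$ such that
\[
\sum_{e\in T}|u_e\nabla_eh^{kl}(u)|\,R_e(u)\ge F(w)/3600 .
\]
\end{lemma}

\begin{proof}
Let $k,l$ attain $F(w)$, and put $h=h^{kl}(w)$. Orient the edges so that $i_e=w_e\nabla_eh\ge0$, and let $E_+=\{e:i_e>0\}$. We also regard the currents as conductances, with Laplacian $\cL_i=\sum_ei_eb_eb_e^\top$. For $e\in E_+$, define
\[
z_e=\frac1{\sqrt2}\Big(\sqrt{w_e}\,(\cL_w^\dagger)^{1/2}b_e,\ \sqrt{i_e}\,(\cL_i^\dagger)^{1/2}b_e\Big)\in\R^{2n},\qquad\pi_e=\|z_e\|_2^2>0 .
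\]
The inequality $(x+y)^2\le2x^2+2y^2$ gives $\sum_ez_ez_e^\top\preceq I$.

\emph{Step 1: a thin forest.} Take an integer $P$ so large that $\lfloor P\pi_e\rfloor\ge P\pi_e/2$ for all $e\in E_+$. Make $\lfloor P\pi_e\rfloor$ copies of $e$, and send each copy independently to a uniformly random block $j\in[P]$. Associate with the copy the unit vector $\be_j\otimes z_e/\sqrt{\pi_e}$. The expected sum of the outer products is at most $I$. By (i), there is an assignment in which every block $\mathcal B$ satisfies
\begin{equation}\label{eq:block}
\sum_{e\in\mathcal B}z_ez_e^\top/\pi_e\preceq4I ,
\end{equation}
where edges are counted with multiplicity. By averaging, some block also satisfies $\sum_{e\in\mathcal B}i_eR_e(w)/\pi_e\ge F(w)/2$.

The vectors $z_e$ of the edges inside a vertex set $S$ lie in a space of dimension at most $2(|S|-1)$. Taking traces in \eqref{eq:block} on this space shows that $\mathcal B$ has at most $8(|S|-1)$ edges inside $S$. By (ii), $\mathcal B$ is a union of $8$ forests. One of them, $T$, satisfies
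\begin{equation}\label{eq:thin}
\sum_{e\in T}\frac{i_eR_e(w)}{\pi_e}\ge\frac{F(w)}{16},\qquad
\sum_{e\in T}\frac{w_e}{\pi_e}b_eb_e^\top\preceq8\cL_w,\qquad
\sum_{e\in T}\frac{i_e}{\pi_e}b_eb_e^\top\preceq8\cL_i .
\end{equation}
The last two inequalities come from the two diagonal blocks of \eqref{eq:block}.

\emph{Step 2: restoring the potential.} Evaluate the last inequality at indicator vectors. It gives $\sum_{e\in T\cap\partial S}i_e/\pi_e\le8\sum_{e\in\partial S}i_e$ for all $S$. By (iii), there are numbers $J_e$ with
\[
|J_e|\le8i_e,\qquad\sum_eJ_eb_e=\sum_{e\in T}(i_e/\pi_e)b_e .
\]
Define
\[
u_e=9w_e+1\{e\in T\}\frac{w_e}{\pi_e}-\frac{J_e}{\nabla_eh}\quad(e\in E_+),\qquad u_e=9w_e\quad(e\notin E_+).
\]
Since $|J_e/\nabla_eh|\le8w_e$, we have $u\ge w$, and $u_e\ge w_e/\pi_e$ on $T$. By \eqref{eq:thin}, $\cL_u\preceq25\cL_w$, so $R_e(u)\ge R_e(w)/25$. By the choice of $J$, $\cL_uh=9(\be_k-\be_l)$, so $h^{kl}(u)=h/9$. The sum in the statement is therefore at least $\frac1{225}\sum_{e\in T}i_eR_e(w)/\pi_e\ge F(w)/3600$.
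\end{proof}

\begin{lemma}[Choosing the scores]\label{lem:scores}
Let $\Lambda=\Fup(\bL)+\rho\Hup(\bL)$. There is $a_K>0$, depending only on $K$, with the following property. There are real conductances $u\ge\bL$, vertices $k,l$ and scores $\theta^*$ with $\kappa\le\min\{K,1\}$ such that, for $h=h^{kl}(u)$,
\[
B:=\frac12\sum_eu_e\nabla_eh\,R_e(u)\,s_e+\rho\,h^\top\theta^*\ \ge\ a_K\Lambda .
\]
\end{lemma}

\begin{proof}
Write $\Fup,\Hup$ for the values at $\bL$, and put $a=\min\{K,1\}/2$. The quantity $B$ does not depend on the orientation of the edges, and it is unchanged when a constant is added to $\theta^*$. We give two constructions.

\emph{First construction.} Apply Lemma~\ref{lem:forest} to some $w\ge\bL$ with $F(w)\ge\Fup/2$. Orient the edges along the resulting current, and put $c_e=u_e\nabla_eh\,R_e(u)\ge0$. Then
\[
\sum_{e\in T}c_e\ge\Fup/7200,\qquad\sum_{e\in E}c_e\le\Fup .
\]
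Keep each edge of $T$ independently with probability $\alpha=1/14400$. Each component of the resulting spanning forest has exactly three labelings by $x_i\in\{0,1,2\}$ such that $x_j\equiv x_i+1\pmod3$ on every kept edge $(i,j)$. Choose one of them uniformly, independently for each component. Let $\theta^*$ be the centered version of $ax$. Then $s_e=\tanh(a(x_j-x_i)/2)$ for $e=(i,j)$.

Condition on the kept edges. For a kept edge, the mean of $s_e$ is
\[
\sigma:=\tfrac13\big(2\tanh(a/2)-\tanh a\big)>0 .
\]
For any edge with both ends in one component, the mean is $0$ or $\pm\sigma$. For an edge between different components, it is $0$.

An edge of $T$ has its ends in one component only if it is kept. An edge outside $T$ has its ends in one component with probability at most $\alpha^2$, because $\cG$ is simple. Finally, $\E\,h^\top\theta^*=0$, because each label is uniform and $h\perp\one$. Therefore
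\[
\E B\ge\frac\sigma2\Big(\frac\alpha{7200}-\alpha^2\Big)\Fup=\frac{\sigma\alpha^2}2\Fup ,
\]
and some labeling attains this bound.

\emph{Second construction.} Choose $u\ge\bL$ and $k,l$ with $\|h\|_1\ge\Hup/2$. Let $\theta^*$ be the centered version of $a\operatorname{sign}(h)$. Since $|s_e|\le1$, we get $B\ge(a\rho\Hup-\Fup)/2$.

Use the second construction if $a\rho\Hup\ge2\Fup$, and the first one otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $N\ge\bL$ and $\kappa_E\le K$, then the Fisher weights satisfy $w\ge e^{-K}\bL/4$. The upper bounds follow from Theorem~\ref{thm:upper}, by monotonicity and scaling. It remains to prove the lower bound over $\kappa\le K$.

Write $\gamma=\gamma(\bL)$ and $\Lambda=\Fup(\bL)+\rho\Hup(\bL)$. We will choose $\eta$ small in terms of $K$, and then $\varepsilon_0$ small in terms of $K$ and $\eta$.

\emph{Step 1: reduction to a small rate.} Suppose that $\gamma+\Lambda>\varepsilon_0$. Replace $\bL$ by $p\bL$, where $p$ is the least integer with $\gamma/\sqrt p+\Lambda/p\le\varepsilon_0$. This cannot increase $\Risk_\rho$, and the new rate is at least $\varepsilon_0/2$. So we may assume $\gamma+\Lambda\le\varepsilon_0$. Lemma~\ref{lem:noise} gives $\Risk_\rho\ge c\gamma$. It therefore suffices to prove
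\begin{equation}\label{eq:goal}
\Risk_\rho(\bL,K)\ge c_K'\Lambda-C\gamma .
\end{equation}

\emph{Step 2: choosing the schedule.} Take $u$, $\theta^*$, $k$ and $l$ from Lemma~\ref{lem:scores}. Put $M=2\eta^{-2}$ and $u^*=Mu$. Let $m^0\perp\one$ be the first-order bias in the network $u^*$, defined by
\begin{equation}\label{eq:m0}
\sum_eu_e^*\Big[\nabla_em^0+\frac{s_eR_e(u^*)}2\Big]b_e+\rho\theta^*=0 .
\end{equation}
Taking the inner product with $h^{kl}(u^*)$ gives $m^0_l-m^0_k=B/M\ge a_K\Lambda/M$.

Define $w_e$ by
\begin{equation}\label{eq:calib}
w_e\,\phi_e(\nabla_em^0)=u_e^*\,\nabla_em^0,
\end{equation}
with $w_e=u^*_e$ if $\nabla_em^0=0$. By \eqref{eq:phi}, $e^{-\eta}u^*\le w\le e^\eta u^*$. In particular, $w\ge\eta^{-2}\bL$. Write $w_e/v_e=N_e+q_e$, with $N_e$ an integer and $0\le q_e<1$. Every realization of the random schedule $N+\chi$ is at least $\bL$.

We have $R_{\max}(w)\lesssim\gamma^2$ and $F_*(w)+\rho H_*(w)\lesssim\Lambda/M$. So if $\varepsilon_0$ is small, \eqref{eq:standing} holds, and Lemma~\ref{lem:mean} gives $\osc m\le\eta/2$.

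\emph{Step 3: the actual bias.} By Lemma~\ref{lem:mean}, and because $w$ and $u^*$ agree within a factor $e^\eta$,
\[
w_e\beta_e=u_e^*R_e(u^*)\big(s_e/2+O(\eta)\big).
\]
Substitute \eqref{eq:calib} into \eqref{eq:m0}, and subtract the result from \eqref{eq:mean}. The mean value theorem gives conductances $u'$ with $u^*/2\le u'\le2u^*$ such that
\[
\cL_{u'}(m-m^0)=\sum_ef_eb_e-\rho m,\qquad|f_e|\le C\eta\,u_e'R_e(u').
\]
Since $u'\ge M\bL/2$ and $\|m\|_\infty\le\eta$, the estimate \eqref{eq:source} yields
\[
\osc(m-m^0)\le C\eta\,\Lambda/M ,
\]
with an absolute constant $C$. Choose $\eta$ so that $C\eta\le a_K/2$. Then $m_l-m_k\ge a_K\Lambda/(2M)$.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:fluct}, $\operatorname{Var}(\delta_l-\delta_k)\lesssim\gamma^2$. By Chebyshev's inequality, $\osc\delta\ge a_K\Lambda/(2M)-C\gamma$ with probability at least $3/4$. This threshold is below $\eta$ when $\varepsilon_0$ is small, so \eqref{eq:loss} gives
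\[
\E\Delta_\rho\ge\frac38\Big(\frac{a_K\Lambda}{2M}-C\gamma\Big).
\]
The expectation includes the random schedule. Conditionally on $\chi$, the data follow the BTL model with the schedule $N+\chi\ge\bL$. Some deterministic schedule therefore attains the bound, which proves \eqref{eq:goal}.
\end{proof}

Corollary~\ref{cor:iff} is immediate from Theorem~\ref{thm:lower}.

\subsection{Proofs for the special cases and examples}\label{app:examples}

\paragraph{Table~\ref{tab:special}.} On the path, the free field is a random walk. The barbell has $1\lesssim\gamma\le1+2\gamma(K_{n/2})$, where $K_{n/2}$ is the complete graph. For the other graphs, the value of $\gamma$ follows from Proposition~\ref{prop:graph} and Sudakov's minoration. The resistances are $2/n$ on the complete graph, and of order $1$ on stars, bounded-degree expanders and grids with $d\ge3$. On the square grid they are of order $\log(1+\operatorname{dist}(k,l))$.

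On a tree, $\Fup$ equals the diameter. On the barbell, the bridge contributes at most $1$, with equality for unit conductances, and each clique contributes at most $\Fup(K_{n/2})$. For the complete graph and for expanders, use Proposition~\ref{prop:graph}. On the grid, the edge-isoperimetric inequality \citep{BL91} and Cheeger's inequality give $\lambda(s)\ge c_ds^{-2/d}$. Since $r\le1$, Proposition~\ref{prop:graph} gives $\Fup\le C_dn^{1/d}$. The diameter gives the matching lower bound.

\begin{proof}[Proof of Proposition~\ref{prop:more}]
Constants may depend on $K$. We use two flows for unit conductances. Spreading a unit flow from one vertex uniformly over its clique has energy at most $1/\nu$. Moving this uniform distribution to the next clique has energy $1/\nu$. So $R_e\lesssim1/\nu$ for matching edges.

To reach the hub from any vertex, distribute the flow over $t=\lceil\sqrt\nu/10\rceil$ consecutive cliques, and use their hub edges equally. The energy is $O(t/\nu+1/t)$. Hence $R_{\max}\lesssim\nu^{-1/2}$ and $\gamma\lesssim\nu^{-1/4}\sqrt{\log\nu}$.

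Now take any conductances of order $1$ and any unit current. We bound the three parts of its flow length.
\begin{itemize}
\item The current is acyclic, so the hub edges carry a total of at most $2$. They contribute $O(\nu^{-1/2})$.
\item There are fewer than $\nu^2$ matching edges. By Cauchy--Schwarz they carry a total of $O(\nu\sqrt{R_{\max}})=O(\nu^{3/4})$. They contribute $O(\nu^{-1/4})$.
\item Inside a clique, the current is the electrical current generated by what enters and leaves that clique. It is therefore a combination of unit currents of the clique. Over all cliques, the absolute coefficients sum to $O(\nu^{3/4})$. By Proposition~\ref{prop:graph}, each such unit current has flow length $O(\log\nu/\nu)$.
\end{itemize}
Thus $F_*\lesssim\nu^{-1/4}\log\nu$, and Theorem~\ref{thm:upper} gives the first claim.

For the second claim, put conductance $\nu$ on the matching edges and $1$ on all other edges. Take $k$ in the first clique and $l$ in the last. The two flows above show that $R_{kl}\le3/\nu$. Each hub edge then carries at most $3/\nu$, so together they carry at most $3/100$. Hence each of the $\nu/100-1$ matchings carries at least $97/100$. Every clique vertex has weighted degree at most $3\nu$, so $R_e\ge1/(3\nu)$ for all $e$. It follows that $\Fup(\cG_\nu)\gtrsim1$, and Theorem~\ref{thm:lower} applies.
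\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Constants may depend on $d$ and $K$. The upper bound follows from Theorem~\ref{thm:upper} and Table~\ref{tab:special}. The assumption on $L$ makes $\gamma(\cG)/\sqrt L$ as small as we wish. So Lemma~\ref{lem:noise} gives the lower bound $c\,\gamma(\cG)/\sqrt L$, and \eqref{eq:standing} holds below.

Let $a=\min\{K,1\}$, and let $\theta^*_x=ax_1$ up to centering. Orient the edges in the first coordinate direction toward increasing $x_1$. These edges have a common weight $w_e$ and a common value $s_e=\tanh(a/2)$. Choose $\eta$ much smaller than this value, and take $q\equiv0$.

Suppose that $\osc m\le\eta/2$. On these edges $\phi_e$ is convex on $[-\eta,\eta]$, so $\phi_e(\nabla_em)\ge\nabla_em$. Lemma~\ref{lem:mean} gives $\beta_e\ge s_eR_e/4\ge c/L$. Sum \eqref{eq:mean} over the vertices with $x_1\le j$. This shows that the average of $\nabla_em$ over the edges from slice $j$ to slice $j+1$ is at most $-c/L$. Summing over $j$ gives $\osc m\ge c(\ell-1)/L$.

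In either case, $\osc m\ge c\min\{1,\ell/L\}$. Apply Chebyshev's inequality to a pair of vertices that attains $\osc m$, and use \eqref{eq:loss}. This gives
\[
\E\Delta_0\ge c\min\{1,\ell/L\}-C\gamma(\cG)/\sqrt L .
\]
Combining the two lower bounds completes the proof.
\end{proof}

\end{document}
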